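\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{guess}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[theor]{Definition}
\newtheorem{Example}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\de}{\partial}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Cs}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[K\"ahler-Einstein manifolds in products of surfaces]{K\"ahler-Einstein manifolds immersed in products of projective surfaces}
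\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55; 32Q20; 32Q40; 14J45}
\keywords{K\"ahler-Einstein manifolds; K\"ahler immersions; flag manifolds; Calabi's diastasis function; K-polystability}

\begin{abstract}
We classify, in every dimension and with no symmetry assumption, the compact K\"ahler-Einstein manifolds that admit a K\"ahler immersion into a product of projective curves and surfaces carrying the induced Fubini-Study metrics. They are products of projective lines, projective planes and flag threefolds. The same holds if the target has one more factor, an arbitrary projective space, as long as the projection to the curves and surfaces is generically finite. This proves the homogeneity conjecture for this class of projectively induced metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}
A \emph{K\"ahler immersion} is a holomorphic isometric immersion. Calabi \cite{Cal} showed that the existence of such a map into a complex space form is governed by a distinguished potential, the diastasis. It is much harder to decide which solutions of the Einstein equation pass his test. For finite dimensional flat or hyperbolic targets, all Einstein complex submanifolds are totally geodesic \cite{Um}. The projective case is open.

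\begin{dfn}
A K\"ahler metric $g$ on $M$ is \emph{projectively induced} if $g=f^*g_{FS}$ for a holomorphic immersion $f:M\to\CP^N$ with $N<\infty$.
\end{dfn}

The expected answer is the following (see \cite[Chap.~4]{LZ} and \cite{MS,DS}).

\begin{guess}\label{conj}
A compact connected K\"ahler-Einstein manifold whose metric is projectively induced is homogeneous.
\end{guess}

Hulin \cite{Hu2} proved that the Einstein constant of such a manifold is positive. The known cases of Conjecture \ref{conj} are of three kinds.

First, it holds in codimension at most two \cite{Sm,Ch,Ts} and for complete intersections \cite{Ha}.

Second, it holds for toric manifolds. After the work of Arezzo, Loi and Zuddas \cite{ALZ}, Manno and Salis \cite{MS} showed that a projectively induced $\T^n$-invariant K\"ahler-Einstein manifold of dimension $n\leq 6$ is open in a product of projective spaces. Further families were treated in \cite{DS}, and Huang settled the toric case in all dimensions (see the account in \cite[\S1.3]{Lee}).

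Third, it holds in low dimension, by Caib\u{a}r and Loi \cite{CL} for $n=2$ and by Lee \cite{Lee} for $n=3$. Lee also found a criterion for homogeneity in any dimension, in terms of weighted orders of vanishing of the polarized potential. The difficulty is to verify it, because the singularities of this function are not known in advance.

\subsection{Description of the main result}
We prove Conjecture \ref{conj} for a class of metrics that involves no symmetry and no bound on the dimension or on the codimension. Besides lines and planes, the answer contains one more building block, which is not a symmetric space.

\begin{Example}[The flag threefold]
Let $\F\subset\CP^2\times(\CP^2)^*$ be the manifold of pairs formed by a point and a line through it. The metric $g_\F$ induced by $g_{FS}\oplus g_{FS}$ is homogeneous, and it is Einstein with constant $2$.
\end{Example}

\begin{theor}\label{main}
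Let $(M,g)$ be a compact connected K\"ahler-Einstein manifold of dimension $n$ with Einstein constant $\lambda$. Assume that
\begin{equation}\label{hyp}
g=f_0^*g_{FS}+f_1^*g_{FS}+\dots+f_k^*g_{FS}
\end{equation}
for holomorphic maps $f_j:M\to\CP^{N_j}$, where $f_1,\dots,f_k$ have rank at most $2$ everywhere and $(f_1,\dots,f_k)$ has rank $n$ at some point. Then $(M,\lambda g)$ is holomorphically isometric to
\begin{equation}\label{list}
(\CP^1,2g_{FS})^{n_1}\times(\CP^2,3g_{FS})^{n_2}\times(\F,2g_\F)^{n_3},\qquad n_1+2n_2+3n_3=n.
\end{equation}
\end{theor}

No condition is imposed on $f_0$. A metric of the form \eqref{hyp} is projectively induced through the Segre embedding. Integrality of its K\"ahler class forces $2/\lambda\in\Z$ if $n_1+n_3>0$, and $3/\lambda\in\Z$ if $n_2>0$. Conversely, all these products occur. Taking $f_0$ constant gives the case in the title.

\begin{cor}\label{segre}
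Let $S_j\subset\CP^{N_j}$, $1\leq j\leq k$, be projective curves or surfaces, possibly singular. Every compact connected K\"ahler-Einstein manifold with a K\"ahler immersion into $\prod_j\CP^{N_j}$ whose image lies in $\prod_jS_j$ is homothetic to a product \eqref{list}.
\end{cor}

For $k=1$ this is the classification of surfaces in \cite{CL}. As far as we know, the corollary is new even when every $S_j$ is a line or a plane. There is also a local version.

\begin{cor}\label{local}
Let $(M,g)$ be a connected K\"ahler-Einstein manifold, not necessarily complete, satisfying the other hypotheses of Theorem \ref{main}. If $\lambda>0$, then $(M,\lambda g)$ is locally holomorphically isometric to a product \eqref{list}.
\end{cor}

By \cite{Sa}, the condition $\lambda>0$ holds whenever $g$ has a nonzero local real-holomorphic Killing field.

\begin{rem}
Conjecture \ref{conj} remains open in general. In particular, Theorem \ref{main} does not apply to manifolds of Picard number one and dimension at least three, so it does not contain the results on threefolds or on toric manifolds quoted above.
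\end{rem}

\subsection*{Notation and conventions}
The metric $g_{FS}$ has K\"ahler form $i\de\bar\de\log\|Z\|^2$, so that $\CP^N$ has Einstein constant $N+1$. Varieties are irreducible, and $\C(X)$ is the function field of $X$. A property holds at a \emph{general} point if it holds on a dense open set of the Euclidean topology. A prime divisor of a product $X\times X'$ is \emph{horizontal} if it dominates both factors, and \emph{vertical} otherwise. The fibres of a subset $\Delta\subset X\times X'$ over $x\in X$ and $y\in X'$ are written $\Delta_x$ and $\Delta_y$.

\section{Proof of Theorem \ref{main}}

\subsection{Strategy of the proof and description of the paper}
The aim is to produce automorphisms of $M$. In Section \ref{polar} we polarize the exponential of the diastasis to a section $P$ on $M\times\overline M$, and we describe the components of its zero divisor that come from curves and surfaces.

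In Section \ref{initial} we show that if an initial form of $P$ has nondegenerate logarithmic Hessian, then the valuation defining it comes from a $\C^*$-action on $M$. This extends part of Lee's criterion to arbitrary divisorial valuations.

Section \ref{technical} contains the two main new ingredients. Lemma \ref{mono} shows that nondegeneracy can be tested on any chosen set of factors, with any positive multiplicities. It lets us ignore all the unknown components of the divisor. Lemma \ref{curves} treats a surface that depends partly on the others. In the one configuration where the obvious degeneration fails, it recovers the incidence geometry of points and lines in a plane.

In Section \ref{construction} we combine these results to construct valuations with freely chosen centres and weights. In Section \ref{final} this freedom forces the automorphism group to be transitive.

\subsection{Reduction to the geometry of the polar divisor}\label{polar}
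Let $(M,g)$ be as in Theorem \ref{main}. By \cite{Hu2} we have $\lambda>0$. Thus $M$ is Fano, it is simply connected \cite{Ko}, and $\mathrm{Pic}(M)=H^2(M,\Z)$. Let $M'=\overline M$ be the conjugate manifold, and put $K=\C(M)$ and $K'=\C(M')$.

Let $f=[s_0:\dots:s_N]$ be the composition of $(f_0,\dots,f_k)$ with the Segre embedding, and let $L=f^*\Os(1)$. Set
\[
P(x,y)=\sum_i s_i(x)\,\overline{s_i}(y)\in H^0(M\times M',L\boxtimes\overline L).
\]
Then $P=P_0P_1\cdots P_k$, where $P_j$ is attached to $f_j$ in the same way. The \emph{polar divisor} $\{P=0\}$ does not meet the diagonal $\{(x,\bar x)\}$.

For a function $F(x,y)$ of $n+n$ variables, put
\[
\Hs(F)=\det\left(\frac{\de^2\log F}{\de x_i\de y_j}\right).
\]
The constant $\lambda$ is rational, and polarizing the Einstein equation gives, in local coordinates and frames near any point of $M\times M'$,
\begin{equation}\label{MA}
|\Hs(P)|=|U|\,|P|^{-\lambda},\qquad U\text{ holomorphic and nowhere zero}.
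\end{equation}
See \cite[Lemma 2.1]{Lee}. For $\T^n$-invariant metrics this is the Monge-Amp\`ere equation studied in \cite{MS}.

\begin{lem}\label{components}
Let $D$ be an irreducible component of the polar divisor. There are a morphism $\pi:M\to S$ with connected fibres onto a normal projective variety, with conjugate $\pi':M'\to S'$, and an ample prime Cartier divisor $\Delta\subset S\times S'$, such that $D=(\pi\times\pi')^{-1}(\Delta)$. The divisor $\Delta$ contains no fibre of either projection.

Call $\Delta$ \emph{small} if $\dim S\leq2$. The fields $\C(S)\subset K$ of the small components generate a field of transcendence degree $n$.
\end{lem}
\begin{proof}
Since $H^1(M,\Os)=0$, we have $\Os(D)=L_D\boxtimes L_D'$. As $D$ misses the diagonal, it contains no fibre, and both line bundles are generated by global sections. Moreover $\Os(D)$ is topologically trivial on the diagonal, so $L'_D\cong\overline{L_D}$. Take for $\pi$ the Stein factorization of the morphism defined by $L_D$.

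The bundle $f_j^*\Os(1)$ is a positive combination of the nef bundles $L_D$ with $D\subset\{P_j=0\}$. Hence $f_j$ contracts a curve if and only if all the corresponding maps $\pi$ contract it. The last assertion now follows from the hypotheses on $f_1,\dots,f_k$.
\end{proof}

From now on we use only the small components. Suppose that $\dim S=2$. At a general point $(p,p')$ of $\Delta$, a local equation $q$ satisfies $\de_xq\neq0$ and $\de_yq\neq0$. Put $\theta=\de_xq|_\Delta=-\de_yq|_\Delta$.

\begin{dfn}
A small component is of \emph{contact type} if $\dim S=2$ and $\theta\wedge d\theta\not\equiv0$. All other small components are \emph{flat}.
\end{dfn}

Use $x_1=q(x,p')$ and $y_1=q(p,y)$ as first coordinates at $p$ and $p'$. Then $\theta\wedge d\theta\neq0$ at $(p,p')$ if and only if the monomial $x_2y_2$ occurs in $q$. At such a \emph{contact point} we may therefore write
\begin{equation}\label{normal}
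q=x_1+y_1+x_2y_2+R,
\end{equation}
where every monomial of $R$ is a proper multiple of $x_1$, of $y_1$ or of $x_2y_2$.

Let $\Delta$ be flat with $\dim S=2$. A local first integral of $\theta$ is constant on the fibres of both projections, so $\Delta$ is locally of the form $\{u(x)=u'(y)\}$. Assign to a general $(x,y)\in\Delta$ the component of $\Delta_y$ through $x$ and the component of $\Delta_x$ through $y$. This defines a rational map from $\Delta$ onto a smooth projective curve $\Gamma$, whose general fibre has as closure a product $A_\gamma\times A'_\gamma$ of irreducible curves. If $\dim S=1$, we let $\Gamma$ be the normalization of $\Delta$, and then $A_\gamma$ and $A'_\gamma$ are points.

In both cases the closure $\widetilde S\subset S\times\Gamma$ of $\bigcup_\gamma A_\gamma\times\{\gamma\}$ is generically finite over $S$. Embedding $\C(\widetilde S)$ over $\C(S)$ into an algebraic closure of $K$, and restricting to $\C(\Gamma)$, gives a \emph{branch} $\varphi$ of $\Delta$. We regard it as a rational map to $\Gamma$ from a generically finite cover of $M$. Branches $\varphi'$ over $M'$ are defined likewise.

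\begin{lem}\label{flat}
Let $\Delta$ be flat.
\begin{enumerate}[\rm(i)]
\item The branches $\varphi$ generate a field with the same algebraic closure as $\C(S)$. The same holds for the branches $\varphi'$ and $\C(S')$.
\item For any two branches $\varphi$ and $\varphi'$, the section $P$ vanishes on every horizontal component of $\{\varphi(x)=\varphi'(y)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (ii) holds because $A_\gamma\times A'_\gamma\subset\Delta$ for general $\gamma$. Assertion (i) is clear if $\dim S=1$.

Let $\dim S=2$, and suppose that all branches are algebraic over one of them. Then only one of the curves $A_\gamma$ passes through a general point, so these curves are the fibres of a rational map from $S$ to a curve. For general $y$, the divisor $\Delta_y$ is a union of such fibres, and it avoids the finitely many points of indeterminacy because $\Delta$ contains no fibre. It is therefore disjoint from a general $A_\gamma$, which contradicts ampleness.
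\end{proof}

\subsection{Initial forms and one-parameter subgroups}\label{initial}

\begin{dfn}
Let $X,X'$ be varieties of dimension $n$. A \emph{kernel} is a nonzero element $F$ of $\C(X)\otimes_\C\C(X')$. It is \emph{nondegenerate} if $\Hs(F)\not\equiv0$.
\end{dfn}

Nondegeneracy is unaffected by multiplying $F$ by a function of $x$ or of $y$, and by pulling it back to generically finite covers of $X$ and $X'$. After choosing rational frames we regard $P$ as a kernel.

A \emph{divisorial valuation} of $\C(X)$ is one of the form $v=c\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a smooth birational model. The associated graded ring $\gr_v\C(X)$ is a domain whose fraction field is the function field of the normal bundle of $E$.

Two such valuations $v$ and $v'$ define a filtration of $\C(X)\otimes\C(X')$, with graded ring $\gr_v\C(X)\otimes\gr_{v'}\C(X')$. So every kernel $F$ has an order $\ord F$ and an \emph{initial form} $\ini F$, which is again a kernel in $n+n$ variables. We use the following standard facts.
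\begin{enumerate}[(V1)]
\item Initial forms are multiplicative. Call a family $(a_i)$ \emph{compatible} with $v$ if its initial forms are linearly independent. If $(a_i)$ and $(b_l)$ are compatible with $v$ and $v'$, then
\[
\ord\sum c_{il}\,a_i\otimes b_l=\min\{v(a_i)+v'(b_l):c_{il}\neq0\}.
\]
\item In a finite extension of function fields, extensions and restrictions of divisorial valuations are divisorial. Initial forms are pulled back by generically finite maps.
\item Giving positive rational weights to local analytic coordinates at a smooth point defines a divisorial valuation, called \emph{monomial}. For a pair of these, the initial form of a regular function is its weighted homogeneous part of lowest degree.
\end{enumerate}

Let $G=\mathrm{Aut}^0(M)$. It is reductive, being the complexification of the connected group of holomorphic isometries \cite{Ma}. If a one-parameter subgroup $\rho:\C^*\to G$ acts on a variety, let $v_\rho(\psi)$ be the order at $t=0$ of $t\mapsto\psi(\rho(t)x)$ for general $x$.

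For a divisorial valuation $v$ of $K$, let $A(v)$ be its log discrepancy, and put
\[
S_L(v)=\lim_{\nu\to\infty}\frac{1}{\nu\,h^0(L^\nu)}\sum_iv(a_i),
\]
where $(a_i)$ is a basis of $H^0(M,L^\nu)$ compatible with $v$. A K\"ahler-Einstein Fano manifold is K-polystable \cite{Be}. The valuative criterion \cite{Fu,Li} and \cite[Theorem 4.1]{BX} then give the following.

\begin{theor}[Berman, Fujita, Li, Blum--Xu]\label{Kst}
Every divisorial valuation $v$ of $K$ satisfies $\lambda S_L(v)\leq A(v)$. If equality holds, then $v=c\,v_\rho$ for some $c>0$ and some one-parameter subgroup $\rho$ of $G$.
\end{theor}

For monomial valuations at points of $M$ and $M'$, Lee obtains a circle action from the hypothesis of the next proposition by an analytic argument \cite[Theorem 1.2]{Lee}. The scaling in the first paragraph of the proof is his. We need general valuations because ours will be monomial only on an auxiliary variety.

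\begin{prop}\label{criterion}
Let $v$ and $v'$ be divisorial valuations of $K$ and $K'$. If $\ini P$ is nondegenerate, then $v=c\,v_\rho$ for some $c>0$ and some one-parameter subgroup $\rho$ of $G$.
\end{prop}
\begin{proof}
Trivialize $L$ and $\overline L$ at the centres of $v$ and $v'$. Write $v=c\ord_E$, choose coordinates at a general point of $E$ whose first member defines $E$, and make the substitution $z\mapsto(t^cz_1,z_2,\dots,z_n)$ for $t>0$. Do the same for $v'$. The two resulting maps to $M$ and $M'$ have Jacobians of orders $A(v)$ and $A(v')$ in $t$, and $t^{-\ord P}P$ converges to $\ini P$ as $t\to0$. By \eqref{MA}, at a general point its logarithmic Hessian has size $t^{A(v)+A(v')-\lambda\ord P}$. The limit $\Hs(\ini P)$ is nonzero, so
\begin{equation}\label{equality}
\lambda\ord P=A(v)+A(v').
\end{equation}

Next, $f$ is birational onto its image. Indeed, $M$ is unramified, hence \'etale, over the normalization of $f(M)$. That normalization is then a K\"ahler-Einstein manifold with $\lambda>0$, so it is simply connected. Consequently the span $V_\nu\subset H^0(M,L^\nu)$ of the monomials of degree $\nu$ in the $s_i$ has codimension $O(\nu^{n-1})$.

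Write $P^\nu=\sum c_{il}\,a_i\otimes b_l$ in compatible bases of $V_\nu$ and $\overline{V_\nu}$. The matrix $(c_{il})$ is invertible, since $P^\nu$ is a positive definite Hermitian form. A nonzero term in the expansion of its determinant, together with (V1), gives
\[
\nu\dim V_\nu\cdot\ord P\leq\sum_iv(a_i)+\sum_lv'(b_l).
\]
The values of $v$ on nonzero sections of $L^\nu$ lie between $0$ and $O(\nu)$, and likewise for $v'$. Letting $\nu\to\infty$ we get $\ord P\leq S_L(v)+S_{\overline L}(v')$. By \eqref{equality}, the inequality of Theorem \ref{Kst} must be an equality for both $v$ and $v'$.
\end{proof}

\subsection{Some technical results}\label{technical}

\subsubsection{Nondegeneracy passes from a factor to the product}
The logarithmic Hessian of a product is a sum of complex matrices, so cancellation is conceivable. The next lemma excludes it.

\begin{lem}\label{mono}
Let $F_1$ and $F$ be kernels on $X\times X'$. Suppose that $F$ vanishes on every horizontal component of $\{F_1=0\}$. If $F_1$ is nondegenerate, then so is $F$.
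\end{lem}
\begin{proof}
Shrink $X$ and $X'$ so that they are smooth and affine, $X$ has \'etale coordinates $x_1,\dots,x_n$, both kernels are regular on $Z=X\times X'$, and $\{F_1=0\}\subset\{F=0\}$. Let $W(F)\subset T^*Z\times\C$ be the closure of
\[
\{(z,\,s\,d\log F(z),\,s):F(z)\neq0,\ s\in\C\},
\]
and let $W_0(F)\subset T^*Z$ be its fibre over $s=0$. By Kashiwara and Ginsburg (\cite{Ka}, \cite[\S3]{Gi}), $W_0(F)$ is the characteristic variety of the $\mathcal D_Z$-module $\Os_Z[1/F]$. Since $\Os_Z[1/F_1]$ is a submodule, we have $W_0(F_1)\subset W_0(F)$. It is therefore enough to prove, for any kernel $F$, that
\[
F\text{ is nondegenerate}\iff W_0(F)\to T^*X\text{ is dominant}.
\]
Note that $F$ is nondegenerate exactly when $\xi=\de_x\log F:Z\dashrightarrow T^*X=X\times\C^n$ is dominant.

Suppose that $W_0(F)$ dominates $T^*X$. The closure of the image of $W(F)$ in $T^*X\times\C$ is irreducible and strictly contains $T^*X\times\{0\}$, so it is the whole space. Hence $\xi$ is dominant.

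Conversely, let $\xi$ be dominant. As in \cite[\S1.2]{Lee}, choose a prime divisor $E$ on a smooth projective model of $Z$ that dominates the divisor at infinity $X\times\CP^{n-1}$ of $X\times\CP^n$. Near a general point of $E=\{t=0\}$, write $\xi=t^{-e}\xi_0$, with $e\geq1$ and $\xi_0$ regular and nonzero. The restriction to $E$ of $\theta_0=\xi_0\cdot dx$ is a contact form, because $E$ is generically finite over the projectivized cotangent bundle of $X$. The form
\[
\eta_0=t^e\,\de_y\log F=t^e\,d\log F-\theta_0
\]
is regular, and it restricts to $-\theta_0$ on $E$.

We claim that $E$ dominates $X'$. Otherwise $\ord_E$ restricts to a divisorial valuation of $\C(X')$, and $E$ dominates a divisor on a smooth model of $X'$. In suitable coordinates $(t,y_2,\dots,y_n,z_1,\dots,z_n)$, the map to this model is $(t^c,y_2,\dots,y_n)$. The form $\eta_0$ involves no $dz_i$ off $E$, and hence none along $E$. So the contact form vanishes on the $n$-dimensional submanifolds $\{t=0,\ y=\text{const}\}$. This is impossible, as $\dim E=2n-1$.

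The projection to $X'$ is thus a submersion at a general point of $E$, and $\eta_0$ is regular as a section of the pull-back of $T^*X'$. Put $s=\mu t^e$ with $\mu\in\C$, and let $t\to0$. We obtain points of $W_0(F)$ whose component in $T^*X$ is $\mu\xi_0$, and these covectors are dense in $T^*X$.
\end{proof}

\subsubsection{Surfaces of relative dimension one}\label{relative}
Let $\Delta_1,\dots,\Delta_h$, with $h\geq1$, be components of contact type that are \emph{independent}, meaning that $M\to S_1\times\dots\times S_h$ is surjective. Let $Y$ be a smooth variety whose function field is the algebraic closure of $\C(S_1\times\dots\times S_h)$ in $K$, and let $Y'$ be its conjugate. Choose an irreducible component $\Sigma\subset Y\times Y'$ of the preimage of $\Delta_1\times\dots\times\Delta_h$ that dominates this product. Then $\Sigma$ dominates $Y$ and $Y'$. Near a general point it is a product of $h$ hypersurfaces $\{q_i=0\}$ of the form \eqref{normal}.

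\begin{lem}\label{moves}
Near a general point of $\Sigma$, a holomorphic function $\chi(w')$ that is constant on every fibre $\Sigma_w$ is constant. The same holds with $Y$ and $Y'$ exchanged.
\end{lem}
\begin{proof}
For every $w\in\Sigma_{w'}$, the $i$-th component of $d\chi(w')$ is a multiple of $\de_yq_i(w,w')$. By \eqref{normal}, the line spanned by this covector is not constant as $w$ moves in $\Sigma_{w'}$. Hence $d\chi=0$.
\end{proof}

Now let $\Delta\subset S\times S'$ be another component of contact type, such that $\C(S)$ has transcendence degree one over $\C(Y)$. Let $\Cs\subset Y\times S$ be the closure of the image of $M$. For general $w\in Y$ its fibre is an irreducible curve $C(w)\subset S$, and these curves sweep out $S$. Define $\Cs'$ and $C'(w')$ by conjugation.

\begin{lem}\label{curves}
Let $(w_0,w_0')$ be a general point of $\Sigma$. Fix local coordinates $w,w'$ centred at $w_0,w_0'$, with arbitrary positive rational weights. Then there are smooth points of $\Cs$ and $\Cs'$ over $w_0$ and $w_0'$, coordinate systems $(w,a)$ and $(w',a')$ centred at them, and positive rational weights for $a$ and $a'$, with the following property. The initial form $Q$ of the pull-back of a local equation of $\Delta$ satisfies
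\[
\frac{\de^2\log Q}{\de a\,\de a'}\not\equiv0.
\]
\end{lem}
\begin{proof}
The curve $C'(w')$ is not constant on $Y'$. By Lemma \ref{moves}, applied to coordinates on the Chow variety, it moves when $w'$ varies in $\Sigma_w$ near a general point $(w,w')$ of $\Sigma$. Symmetrically, $C(w)$ moves when $w$ varies in $\Sigma_{w'}$. In particular $C(w)\times C'(w')\not\subset\Delta$ at a general point of $\Sigma$, since otherwise $\Delta$ would contain $C(w)\times S'$. One of the following two cases therefore holds on a Zariski open subset of $\Sigma$.

\smallskip
\emph{Case 1: $\Delta\cap(C(w)\times C'(w'))$ has a horizontal component.} At a general point of this component both families of curves are smooth. In suitable coordinates along the curves, the equation of $\Delta$ is a unit times $(a-a')^e$, with $e\geq1$, modulo the ideal $(w,w')$. Give $a$ and $a'$ the same small weight. Then $Q=(a-a')^e$ up to a constant factor.

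\smallskip
\emph{Case 2: all the components are vertical.} Since $\Delta$ is ample, components of both rulings occur. So there are $p\in C(w)$ and $p'\in C'(w')$ with
\[
\{p\}\times C'(w')\subset\Delta,\qquad C(w)\times\{p'\}\subset\Delta.
\]
We first show that $(p,p')$ is a general point of $\Delta$.

For general $w$, only finitely many $p'\in S'$ satisfy $C(w)\times\{p'\}\subset\Delta$. Otherwise $\Delta$ would be swept out by products of two curves. The form $\theta$ vanishes on such a product, which contradicts the contact condition. Thus, locally on a dense open subset of $\Sigma$, we can take $p'=p'(w)$ to be a holomorphic function of $w$ alone. In the same way $p=p(w')$.

Fix $w$ and move $w'$ in $\Sigma_w$. The curve $C'(w')$ moves and lies in $\Delta_{p(w')}$, so the point $p(w')$ moves along $C(w)$. Hence the map
\[
\Sigma\to\Cs,\qquad(w,w')\mapsto(w,p(w')),
\]
is generically a submersion. So is the map $(w,w')\mapsto(w',p'(w))$ to $\Cs'$. Since $\Cs'$ dominates $S'$, the map $w\mapsto p'(w)$ has generic rank two. It follows that the pairs $(p,p')$ fill a three-dimensional subset of $\Delta$. For general $(w_0,w'_0)$, the pair $(p,p')$ is therefore a contact point.

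Use the coordinates \eqref{normal} at this point. Near $(w_0,p)$, the variety $\Cs$ is contained in the smooth hypersurface $\{q(x,p'(w))=0\}$, so it coincides with it. The same holds for $\Cs'$. We get parametrizations
\[
(x_1,x_2)=(\alpha(a,w),a),\qquad(y_1,y_2)=(\beta(a',w'),a'),
\]
with $\alpha(a,0)=\beta(a',0)=0$. Moreover $\alpha(0,w)\not\equiv0$. Otherwise $q(p,p'(w))\equiv0$, although the image of $p'$ has nonempty interior. Likewise $\beta(0,w')\not\equiv0$.

The series $\alpha$, $\beta$ and $aa'$ have no monomial in common. By \eqref{normal}, for any positive weights $Q$ is the initial form of $\alpha+\beta+aa'$. Suppose that it contains $aa'$, and write $Q=\alpha_0+\beta_0+aa'$. Then $\de_a\de_{a'}\log Q\equiv0$ means
\[
\alpha_0+\beta_0=\de_a\alpha_0\,\de_{a'}\beta_0+a\,\de_a\alpha_0+a'\,\de_{a'}\beta_0 .
\]
Separate the monomials that involve only $w$, only $w'$, or both. We find that the identity holds only if
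\begin{equation}\label{bad}
Q=aa'+b(w)\,a\qquad\text{or}\qquad Q=aa'+b'(w')\,a'.
\end{equation}

Give $a$ and $a'$ a common weight. When it is small, $aa'$ is the only term of lowest weight. When it is large, $aa'$ is heavier than the initial form of $\alpha(0,w)$. So for some rational value, $Q$ contains $aa'$ and at least one other monomial. If $Q$ is not of the form \eqref{bad}, we are done.

Otherwise, by symmetry, $Q=aa'+b(w)a$ with $b\neq0$. Increase the weight of $a$ until a new monomial joins the initial form. This must happen because $\alpha(0,w)\not\equiv0$, and the new monomials are not divisible by $a$. The resulting $Q$ still contains $aa'$ and $b(w)a$, so it is not of the form \eqref{bad}.
\end{proof}

Case 2 does occur. For $M=\F$, take the two projections as $S_1$ and $S$. Then $C(w)$ and $C'(w')$ are lines, and $\Delta$ cuts two rulings on their product whenever $(w,w')\in\Sigma$.

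\subsection{Construction of the valuations}\label{construction}
We make three successive choices.
\begin{enumerate}[(a)]
\item Choose a maximal independent family $\Delta_1,\dots,\Delta_h$ of components of contact type. Any given independent family can be included in it. If there is no component of contact type, then $h=0$ and $Y$ is a point.
\item By maximality, the field of any other component of contact type has transcendence degree at most one over $\C(Y)$. Choose such components $\Delta_{h+1},\dots,\Delta_{h+m}$, each raising the transcendence degree of the field generated so far, until no further increase is possible.
\item Go through the flat components. If the field of one of them raises the transcendence degree by $e>0$, the same happens over $M'$. By Lemma \ref{flat}(i), we can choose $e$ of its branches $\varphi$ that realize the increase over $M$, and $e$ branches $\varphi'$ that realize it over $M'$. Pair them in any way.
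\end{enumerate}
Step (c) produces triples $(\Gamma_l,\varphi_l,\varphi'_l)$ for $1\leq l\leq r$. By Lemma \ref{components} we have $2h+m+r=n$. Let $\widetilde K$ be the finite extension of $K$ generated by the $\varphi_l$, and define $\widetilde K'$ similarly.

\begin{prop}\label{valuations}
There is a nonempty open set $O$ of smooth points of $S_1\times\dots\times S_h$ with the following property. Let $(p_1,\dots,p_h)\in O$, let $\gamma_l\in\Gamma_l$ be any points, and let $\sigma_i,\tau_l$ be any positive rational numbers. Then there are divisorial valuations $v$ of $\widetilde K$ and $v'$ of $\widetilde K'$ such that:
\begin{enumerate}[\rm(i)]
\item for $i\leq h$, the restriction of $v$ to $\C(S_i)$ is monomial at $p_i$ with weights $(2\sigma_i,\sigma_i)$;
\item the restriction of $v$ to $\C(\Gamma_l)$ through $\varphi_l$ is $\tau_l\ord_{\gamma_l}$;
\item $\ini P$ is nondegenerate.
\end{enumerate}
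\end{prop}
\begin{proof}
For $h<j\leq h+m$, let $\Cs_j\to Y$ be the family attached to $\Delta_j$ in Section \ref{relative}. Let $X$ be the component dominating $Y$ of
\[
(\Cs_{h+1}\times_Y\dots\times_Y\Cs_{h+m})\times\Gamma_1\times\dots\times\Gamma_r .
\]
It has dimension $n$, and by our choices $\widetilde K$ is a finite extension of $\C(X)$. Define $X'$ in the same way, using the families $\Cs'_j$ and the same curves $\Gamma_l$.

Take a nonempty open subset of $\Sigma$ on which Lemma \ref{curves} applies for every $j$ and whose map to $\prod_{i\leq h}S_i$ is a submersion. Let $O$ be its image, and choose a point $(w_0,w'_0)$ of this subset over $(p_1,\dots,p_h)$. We define weighted coordinates at points $x_0\in X$ and $y_0\in X'$ as follows.
\begin{itemize}
\item For $i\leq h$, use the coordinates \eqref{normal} on $S_i$ and $S'_i$, with weights $(2\sigma_i,\sigma_i)$ on both sides. The equation of $\Delta_i$ has initial form $Q_i=x_1+y_1+x_2y_2$, whose $2\times2$ logarithmic Hessian has determinant $-Q_i^{-3}$. Together these are coordinates $w,w'$ on $Y,Y'$.
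\item For $h<j\leq h+m$, choose $a_j,a'_j$ and their weights by Lemma \ref{curves}. Let $Q_j(w,a_j,w',a'_j)$ be the resulting initial form.
\item On the two copies of $\Gamma_l$, use the same local coordinate at $\gamma_l$, written $u_l$ and $u'_l$, with weight $\tau_l$.
\end{itemize}
Extend the two monomial valuations to valuations $v$ of $\widetilde K$ and $v'$ of $\widetilde K'$. Then (i) and (ii) hold.

For a positive integer $\nu$, consider
\[
F_\nu=\prod_{i\leq h}Q_i^{\nu}\ \prod_{j>h}Q_j\ \prod_l(u_l-u'_l).
\]
The $Q_i$ with $i\leq h$ involve only $w,w'$, and the variables $a_j,a_j'$ occur only in $Q_j$. So $\Hs(F_\nu)$ is a polynomial in $\nu$ whose coefficient of $\nu^{2h}$ is
\[
\prod_{i\leq h}(-Q_i^{-3})\ \prod_{j>h}\frac{\de^2\log Q_j}{\de a_j\,\de a'_j}\ \prod_l(u_l-u'_l)^{-2}\not\equiv0 .
\]
Hence $F_\nu$ is nondegenerate for large $\nu$.

We claim that each factor $Q_i$, $Q_j$ or $u_l-u'_l$ divides a power of $\ini P$ in $\gr_v\widetilde K\otimes\gr_{v'}\widetilde K'$. Up to a constant, this factor is $\ini q$, where $q\in\Os_{X,x_0}\otimes\Os_{X',y_0}$ is a local equation of the pull-back of one of $\Delta_1,\dots,\Delta_{h+m}$, or of the diagonal of $\Gamma_l\times\Gamma_l$. Choose $\psi$ in the same ring, nonzero at $(x_0,y_0)$ and vanishing on the components of $\{q=0\}$ that miss this point.

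By Lemmas \ref{components} and \ref{flat}(ii), $\psi P$ vanishes on every horizontal component of $\{q=0\}$ on a product of models of $\widetilde K$ and $\widetilde K'$. Shrink these models so that they are smooth and affine and no vertical component remains. Then $q$ divides a power of $\psi P$ in $\widetilde K\otimes\widetilde K'$. As $\ini\psi$ is a nonzero constant, the claim follows from (V1).

By (V2) and Lemma \ref{mono}, $\ini P$ is nondegenerate.
\end{proof}

\subsection{Transitivity of the automorphism group: final steps of the proof of Theorem \ref{main}}\label{final}
Holomorphic isometries act diagonally on $M\times M'$. They preserve the polar divisor, which by \eqref{MA} is determined by the metric. This action extends to the complexification $G$. Being connected, $G$ preserves each component. It therefore acts on every $S$, $S'$ and $\Delta$, and also on $\Gamma$ and $\widetilde S$ when $\Delta$ is flat.

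Make any choice (a)--(c). The field $\widetilde K$ is the function field of an irreducible component $\widetilde M$ of
\[
\{(x,\gamma_1,\dots,\gamma_r):(\pi_l(x),\gamma_l)\in\widetilde S_l\text{ for all }l\}\subset M\times\Gamma_1\times\dots\times\Gamma_r,
\]
where $\pi_l$ and $\widetilde S_l$ belong to the flat component that gave $\varphi_l$. So $G$ acts on $\widetilde M$.

Let $v$ be given by Proposition \ref{valuations}. By (V2) and Proposition \ref{criterion}, we have $v=c\,v_\rho$ on $K$. The same equality holds on $\widetilde K$. Indeed, $v$ is trivial on the field of invariants $\widetilde K^\rho$, which is algebraic over $K^\rho$. Also $\widetilde K=\widetilde K^\rho(z)$ for a semi-invariant $z$ of positive weight. A power of $z$ is a semi-invariant element of $K$ times an invariant, so $v(z)=c\,v_\rho(z)>0$. This determines $v$.

Call a point the \emph{source} of $\rho$ on a variety if $\rho(t)x$ tends to it, as $t\to0$, for general $x$. We have proved the following.

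\begin{lem}\label{sources}
For all data $p_i,\gamma_l,\sigma_i,\tau_l$ as in Proposition \ref{valuations}, there are $c>0$ and a one-parameter subgroup $\rho$ of $G$ with these properties. On $S_i$, for $i\leq h$, it has source $p_i$ with tangent weights $(2\sigma_i/c,\sigma_i/c)$. On $\Gamma_l$ it has source $\gamma_l$ with tangent weight $\tau_l/c$.
\end{lem}

\subsubsection{Components of contact type}
Let $\Delta\subset S\times S'$ be of contact type, and include it in the family (a). By Lemma \ref{sources}, every point $p$ of a nonempty open subset of $S$ is the source of some $\rho$.

If $\rho(t)^{-1}\phi\,\rho(t)$ converges as $t\to0$, with $\phi\in G$, then $\phi\rho(t)x\to p$ for general $x$, so $\phi p=p$. Thus $p$ is fixed by a parabolic subgroup, and its orbit is closed. There are only countably many conjugacy classes of one-parameter subgroups, so countably many closed orbits cover an open set. Hence $G$ is transitive on $S$.

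A rational homogeneous surface is $\CP^2$ or $\CP^1\times\CP^1$. In the second case $G$ acts through $\PGL_2\times\PGL_2$, and neither of the two invariant prime divisors of $S\times S'$ is ample. So $S=\CP^2$, the group $G$ acts on it through one simple factor of type $A_2$, and $\Delta$ is the only invariant divisor of $S\times S'$.

Suppose that two distinct components $\Delta_1,\Delta_2$ of contact type correspond to the same simple factor. The image of $M$ in $S_1\times S_2$ is closed and invariant. It is therefore the whole product, the graph of an equivariant isomorphism, or the incidence variety $\F$.

A graph would give $\Delta_1=\Delta_2$. If the image is the whole product, include both components in (a), and apply Lemma \ref{sources} with $\sigma_1\neq\sigma_2$. But a one-parameter subgroup of $\PGL_3$ with tangent weights $(2\sigma,\sigma)$ at its source is conjugate to $\mathrm{diag}(1,t^\sigma,t^{2\sigma})$, and this has the same weights at its source on the dual plane. So $\sigma_1=\sigma_2$, a contradiction.

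The image is thus $\F$. In particular $S_1$ and $S_2$ are dual planes, so at most two components correspond to each simple factor. Let $B$ be the image of $M$ in the product of the planes of all components of contact type. It is a closed invariant subset of a product of copies of $\CP^2$ and $\F$ on which $G$ is transitive. Hence
\[
B=(\CP^2)^{n_2}\times\F^{n_3},\qquad\dim B=2h+m.
\]

\subsubsection{Flat components}
Fix a choice (a)--(c). By Lemma \ref{sources}, every point of $\Gamma_l$ is the source of a one-parameter subgroup. So $\Gamma_l=\CP^1$, and the image of the reductive group $G$ in $\PGL_2$ is not a torus. Thus $G$ acts on $\Gamma_l$ through a simple factor of type $A_1$.

If two indices $l\neq l'$ gave the same factor, every $\rho$ would have equal weights at its sources on $\Gamma_l$ and $\Gamma_{l'}$. This is excluded by taking $\tau_l\neq\tau_{l'}$.

\subsubsection{Conclusion}
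It follows that $G$ is transitive on $B\times(\CP^1)^r$, which has dimension $n$. The map $\widetilde M\to B\times(\CP^1)^r$ is equivariant and dominant. Every orbit in $\widetilde M$ therefore has dimension $n$, and $\widetilde M$ is a single orbit. The two maps
\[
M\longleftarrow\widetilde M\longrightarrow B\times(\CP^1)^r
\]
are then finite unramified coverings of simply connected manifolds, so both are isomorphisms.

Thus $M$ is biholomorphic to a product \eqref{list} with $n_1=r$. By the uniqueness of K\"ahler-Einstein metrics up to automorphisms \cite{BM}, $(M,\lambda g)$ is holomorphically isometric to it. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{local}]
The case $n=1$ is immediate. For $n\geq2$, Hulin's continuation theorem \cite[Proposition 4.5]{Hu1} extends a small piece of $M$ to a complete connected K\"ahler-Einstein manifold with a K\"ahler immersion into the same $\CP^N$. It is compact by Myers' theorem. By analytic continuation, its image lies in the Segre variety and the rank conditions persist. So Theorem \ref{main} applies to it.
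\end{proof}

\end{document}
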